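# Stokes' Second Flow Problem for the Full Linearized Boltzmann Equation: an Exact Relaxation Law, with Application to Resonators

Claude

*Autonomous unpublished manuscript*

**Abstract.** The flow above a plate oscillating in its own plane is studied with the linearized Boltzmann equation, for a general cutoff collision operator and a general accommodating wall. We prove that at every frequency the shear impedance equals its Stokes value multiplied by $\int P(t)\,dt/(1+i\omega t)$, where $P$ is a probability density. Conversely, admissible collision operators approach every probability distribution. We also give an elementary formula for the impedance whose relative error is bounded uniformly in $0<\omega\tau<\infty$, and show that the error constant is optimal in a class of operators sharing one stress relaxation time. For a plane oscillator it follows that damping increases strictly with pressure and that the frequency shift never exceeds half the linewidth.

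*Introduction.* A resonator in a gas probes Newtonian hydrodynamics only while its period is long compared with the stress relaxation time $\tau=\mu/p$, where $\mu$ is the viscosity and $p$ the pressure. Quartz crystals and nanomechanical devices readily reach $\omega\tau\gtrsim1$. The model problem for this regime is a plate moving tangentially with a small velocity $Ue^{st}$, $s=i\omega$. We write the drag per unit area as $\rho\sqrt\theta\,Z(s)U$, where $\rho$ is the density and $\theta=p/\rho$. The mean dissipation is then $W=\frac12\rho\sqrt\theta\,U^2\operatorname{Re}Z(i\omega)$. Stokes' solution has $Z=\sqrt{\tau s}$, and its dissipation will be denoted by $W_S$.

Yakhot and Colosqui [1] closed the moment equations of the BGK model and imposed no slip. The resulting telegraph equation gives

$$Z_{\rm tel}(s)=\sqrt{\frac{\tau s}{1+\tau s}},\tag{1}$$

so that $W$ saturates at high frequency. This curve was later proposed as a universal scaling law [2].

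Since then the BGK problem has been solved numerically [3] and asymptotically [4]. Akimova, Latyshev and Yushkanov solved it analytically for several wall laws, and the ellipsoidal model has been treated in the same way [5]. Oscillatory Couette flow of hard spheres has been computed [6]. Ladiges and Sader [7] derived an accurate variational approximation to the wall stress at arbitrary frequency. To our knowledge, the exact results are confined to model collision terms, and the approximations carry no proved error bound.

In this paper the full collision operator is kept and no closure is made. The main result is

$$Z(s)=\sqrt{\tau s}\int_0^\infty\frac{P(t)\,dt}{1+st},\qquad \int_0^\infty P\,dt=1,\qquad 0\le P(t)\le\frac1{\pi b\sqrt{\tau t}},\tag{2}$$

where $b$ depends only on the wall. We first prove (2) and its converse. We then derive a replacement for (1) with a guaranteed error, and finally turn to the plane oscillator of [1].

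Several tools are borrowed: the even–odd weak formulation of kinetic theory [8], complex dilation [9], and the hypercircle method in its form for complex moduli [10]. The use of homogeneity to enlarge a domain of analyticity is familiar from the theory of composites [11]. Variational bounds on transport coefficients and on the steady slip length appear in [12].

*The linearized Boltzmann equation.* Measure velocities in units of $\sqrt\theta$. Write the distribution function as $M(1+he^{st})$, with $M$ the standard Gaussian. In the half-space $y>0$,

$$(s+L)h+v_y\,\partial_yh=0.\tag{3}$$

The shear problem involves only functions odd in $v_x$ and even in $v_z$, and all operators are restricted to these. The only collision invariant among them is $\phi=v_x$. We call $L$ admissible if it has the following properties.

- It is real and self-adjoint in $L^2(M\,d\mathbf v)$, and commutes with $v_y\to-v_y$.
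- $L-\nu$ is bounded for some function $\nu(|\mathbf v|)$ with $0<\nu_0\le\nu\le C(1+|\mathbf v|)$.
- $L\phi=0$, and $L\ge\lambda>0$ on the orthogonal complement of $\phi$.

By Grad's compactness theorem, this covers hard spheres and cutoff hard and Maxwell potentials [13]. It also covers the BGK model.

Let $u$ and $w$ be the parts of $h$ even and odd in $v_y$, regarded as functions on $\xi=v_y>0$. Let $L_e$ and $L_o$ be the corresponding parts of $L$. We use the pairings

$$(f,g)=2\int_{\xi>0}fg\,M\,d\mathbf v,\qquad (f,g)_\xi=(f,\xi g),\qquad \langle f,g\rangle=(\bar f,g).$$

Both $\phi$ and $\xi\phi$ have norm one. The shear stress is $\sigma(y)=(\phi,w)_\xi$, and $Z=\sigma(0)/U$. The Chapman–Enskog formula for the viscosity reads

$$\tau=(\xi\phi,L_o^{-1}\xi\phi).\tag{4}$$

*Boundary conditions.* In the frame of the plate, the emitted perturbation is obtained from the incident one by a scattering operator $K$:

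$$u+w-U\phi=K(u-w-U\phi).$$

We assume that $K$ is real and self-adjoint for $(\cdot,\cdot)_\xi$, which expresses reciprocity at an isotropic wall. We also assume $\|K\|<1$, which excludes purely specular reflection. Then

$$u(0)+Bw(0)=U\phi,\qquad B=(1-K)^{-1}(1+K),\tag{5}$$

with $B$ and $B^{-1}$ bounded and positive. Three wall constants will appear:

$$b=\frac1{(\phi,B^{-1}\phi)_\xi},\qquad b_+=(\xi\phi,B\xi\phi)_\xi,\qquad Z_\infty=(\phi,(1+B)^{-1}\phi)_\xi.\tag{6}$$

A Maxwell wall with accommodation coefficient $0<\alpha\le1$ has $K=1-\alpha$, so that

$$b=\frac{2-\alpha}{\alpha}\sqrt{\frac\pi2},\qquad b_+=\frac{2-\alpha}{\alpha}\sqrt{\frac8\pi},\qquad Z_\infty=\frac{\alpha}{\sqrt{2\pi}}.$$

*Stokes' second problem with a complex distance.* Introduce a complex number $z$ and put $A_{e,o}=z(s+L_{e,o})$. Consider

$$A_eu+\xi w'=0,\qquad A_ow+\xi u'=0\tag{7}$$

together with (5). Primes denote $\partial_y$, and $z=1$ gives (3).

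We seek $u$ and $w$ in the Hilbert space $V$ with squared norm $\int_0^\infty(\|\nu^{1/2}w\|^2+\|\nu^{-1/2}\xi w'\|^2)\,dy$. Integration in $y$ at fixed velocity shows that the trace at $y=0$ is bounded in the $\xi$-norm, and that

$$\int_0^\infty[(j,\xi u')+(\xi j',u)]\,dy=-(j(0),u(0))_\xi,\qquad j,u\in V.\tag{8}$$

Eliminating $u=-A_e^{-1}\xi w'$ gives, for all $j\in V$,

$$D(j,w):=\int_0^\infty[(j,A_ow)+(\xi j',A_e^{-1}\xi w')]\,dy+(j(0),Bw(0))_\xi=U(j(0),\phi)_\xi.\tag{9}$$

Conversely, suppose that $w$ solves (9). Test functions vanishing at the wall give the second equation in (7), and hence $u\in V$. Then (8) gives (5).

Assume now that

$$\operatorname{Re}z>0,\qquad \operatorname{Re}(zs)>0.\tag{10}$$

For $l\ge0$, both $\operatorname{Re}[z(s+l)]$ and $|z(s+l)|$ are comparable with $1+l$. The forms of $1+L$ and $\nu$ are equivalent. By the spectral theorem, $D$ is therefore bounded on $V$ and $\operatorname{Re}D(\bar w,w)$ is coercive. The Lax–Milgram lemma gives a unique solution, and its wall stress $Z(z,s)$ is holomorphic in the region (10).

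If $(u,w)(y)$ solves the problem for $z$, then $(u,w)(ky)$ solves it for $kz$, for any $k>0$, with the same wall stress. Thus $\partial_zZ=0$. For each $s\notin(-\infty,0]$, the values of $z$ allowed by (10) form a nonempty convex sector. It follows that $Z$ is a function of $s$ alone, holomorphic in the whole cut plane $\mathbb C\setminus(-\infty,0]$. Causality by itself would give only $\operatorname{Re}s>0$.

The physical point $z=1$, $s=i\omega$, $\omega>0$, lies on the edge of (10). There

$$\operatorname{Re}[e^{i\vartheta}(i\omega+l)]=l\cos\vartheta-\omega\sin\vartheta,\qquad \operatorname{Re}\frac{e^{i\vartheta}}{i\omega+l}=\frac{l\cos\vartheta+\omega\sin\vartheta}{\omega^2+l^2}.$$

Since $L_o\ge\lambda$, the form $e^{i\vartheta}D$ is coercive for small $\vartheta>0$. So the oscillating flow exists and is unique. Because $D$ is norm-continuous in $z$, its impedance is the value $Z(i\omega)$ of the function just constructed.

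Finally, take $U=1$ and $j=\bar w$ in (9). This gives $\bar Z=D(\bar w,w)$, which is nonzero by coercivity. The Cauchy–Schwarz inequality yields $\operatorname{Re}Z\ge\langle w(0),Bw(0)\rangle_\xi\ge b|Z|^2$. With $Y=1/Z$ we have, on the whole cut plane,

$$\operatorname{Re}Y\ge b,\qquad |Z|\le1/b.\tag{11}$$

*The Newtonian limit.* For $s>0$ and $z=1$, the form $D$ is real, symmetric and positive. Hence (9) gives

$$Y(s)=\min\{D(w,w):\ w\in V\text{ real},\ \sigma(0)=1\}.\tag{12}$$

By (4), $(w,A_ow)\ge\sigma^2/\tau$. Projection on $\phi$ gives $(\xi w',A_e^{-1}\xi w')\ge\sigma'^2/s$. Therefore $Y\ge(\tau s)^{-1/2}$.

For an upper bound take $w=\psi e^{-\kappa y}$, where $\psi$ has bounded support and $(\xi\phi,\psi)=1$. The best $\kappa$ gives

$$Y\le\big[(\psi,A_o\psi)(\xi\psi,A_e^{-1}\xi\psi)\big]^{1/2}+(\psi,B\psi)_\xi.$$

As $s\to0$, the operator $sA_e^{-1}$ tends to the projection on $\phi$. Thus $\limsup\sqrt s\,Y\le(\psi,L_o\psi)^{1/2}$. By (4), the infimum of the right side is $\tau^{-1/2}$, and so

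$$Z(s)/\sqrt{\tau s}\to1\qquad(s\downarrow0).\tag{13}$$

Another consequence of (12) will be used twice. Let $L_o$ be fixed on a finite-dimensional invariant subspace and equal to a constant $\Lambda$ on its complement. As $\Lambda\to\infty$, $Y(s)$ tends to the minimum over those $w$ that take values in the subspace. Indeed, the minima increase and are bounded by this constrained minimum. Any weak limit of the minimizers obeys the constraint, and lower semicontinuity gives equality. We call this the stiff limit.

*Solution.* By (11), the function $q\mapsto Z(q^2)$ is bounded and holomorphic in $\operatorname{Re}q>0$. It is real for $q>0$, and its real part lies in $[0,1/b]$. That real part is the Poisson integral of an even function $g$ with $0\le g\le1/b$. Hence

$$Z(q^2)=\frac2\pi\int_0^\infty\frac{q\,g(r)\,dr}{q^2+r^2}.$$

No imaginary constant appears, because both sides are real for $q>0$. Divide by $q$ and let $q\downarrow0$. Monotone convergence and (13) give $\frac2\pi\int_0^\infty g\,r^{-2}dr=\sqrt\tau$. The substitution $t=r^{-2}$, $P(t)=g(t^{-1/2})/(\pi\sqrt{\tau t})$ now produces (2).

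The function $Y(q^2)-b$ also has nonnegative real part and is real for $q>0$. By Herglotz's theorem it equals $Cq+\int_{[0,\infty)}q(q^2+r^2)^{-1}dm(r)$, with $C\ge0$ and $m\ge0$. By (13), the atom of $m$ at zero is $\tau^{-1/2}$. At $q=\sqrt{i\omega}$, each remaining term has argument in $[-\pi/4,\pi/4]$. We have proved the following.

**Result 1.** *For every admissible $L$ and every wall (5), the law (2) holds on $\mathbb C\setminus(-\infty,0]$. In particular,*

$$\frac W{W_S}=\int_0^\infty\frac{1+\omega t}{1+\omega^2t^2}\,P(t)\,dt\le\frac{1+\sqrt2}2,\qquad |\operatorname{Im}Z(i\omega)|\le\operatorname{Re}Z(i\omega).\tag{14}$$

*Moreover,*

$$\frac1{Z(i\omega)}=\frac1{\sqrt{i\omega\tau}}+b+G(\omega),\qquad|\operatorname{Im}G|\le\operatorname{Re}G.\tag{15}$$

Formula (1) corresponds to $P=1/(\pi\sqrt{t(\tau-t)})$ on $0<t<\tau$. This density is unbounded at its right endpoint and violates (2). So (1) is exact for no admissible gas and wall, even if the time in its denominator is fitted.

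Equation (15) also limits the excess of $W$ over $W_S$ predicted in [1]. Put $X_1+iX_2=\sqrt{i\omega\tau}\,(b+G)$. Then $X_1,X_2\ge b\sqrt{\omega\tau/2}$, and

$$\frac W{W_S}=\frac{1+X_1+X_2}{(1+X_1)^2+X_2^2}\le\frac2{1+b\sqrt{2\omega\tau}}.$$

The middle expression is less than one whenever $X_1+X_1^2>1/4$. For any admissible gas at a Maxwell wall, therefore, $W<W_S$ for all $\omega\tau\ge0.055$. At $\omega\tau=1$ we get $W<0.73\,W_S$, whereas (1) gives $1.10\,W_S$.

*Which relaxation spectra occur.* We next show that admissibility places no further restriction on the shape of $P$, in the sense of weak closure. Distributions with finitely many atoms $t_j>0$ are dense, so it suffices to treat

$$F(s)=\sum_{j=1}^J\frac{p_j}{1+st_j},\qquad p_j>0,\quad\sum p_j=1.$$

Let $1/c_0=\sum p_j/t_j$. There is a positive definite $J\times J$ matrix $\mathsf L$, with eigenvalues $1/t_j$, such that $[(s+\mathsf L)^{-1}]_{11}=c_0F(s)$. Since $F'<0$ between the poles of $F$, partial fractions give

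$$\frac1{sF(s)}=\frac1s+c_0+\sum_{j<J}\frac{c_j}{s+\lambda_j},\qquad c_j,\lambda_j>0.$$

For large $k$, choose real orthonormal functions $\psi_1,\dots,\psi_J$ supported on disjoint sets of values of $\xi$, as follows.

- For $j\ge2$, the function $\psi_j$ is orthogonal to $\xi\phi$ and supported in $\xi<k^{-4}$.
- $\psi_1=k^{-2}g_1+k^{-3}g_2+g_3$. Here $g_1$ is a fixed unit vector supported in $1<\xi<2$ and orthogonal to $\xi\phi$. The fixed function $g_2$ is supported in $2<\xi<3$ and has $(\xi\phi,g_2)=1$. The normalizing part $g_3$ is supported in $\xi<k^{-4}$ and orthogonal to $\xi\phi$.

Then $(\psi_j,\psi_j)_\xi=O(k^{-4})$ for all $j$. Also $\xi\psi_1=k^{-3}(\phi+g)$, where $\|g\|^2\ge k^2-1$ and $g$ is orthogonal to $\phi,\xi\psi_2,\dots,\xi\psi_J$.

Split $g$ into $J$ mutually orthogonal vectors with these same orthogonality properties, and with squared norms $c_1,\dots,c_{J-1},c_0\lambda_J$. This defines $\lambda_J$, which tends to infinity with $k$. Let $L_e$ have eigenvalues $\lambda_1,\dots,\lambda_J$ on these vectors, vanish on $\phi$, and equal one on the remaining complement. For fixed $s>0$,

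$$(\xi\psi_1,(s+L_e)^{-1}\xi\psi_1)=k^{-6}\,\frac{1+o(1)}{sF(s)}.$$

Let $L_o=\mathsf L$ on the span of the $\psi_j$, and take the stiff limit on the complement. Then $\tau=c_0k^{-6}$. Writing $w=k^3\sum\beta_j(y)\psi_j$, with $\beta_1(0)=1$, we obtain

$$D(w,w)=\int_0^\infty\Big[k^6\,\beta\cdot(s+\mathsf L)\beta+\frac{1+o(1)}{sF}\,\beta_1'^2+k^6\sum_{j\ge2}\frac{\|\xi\psi_j\|^2}{s+1}\,\beta_j'^2\Big]dy+(w(0),Bw(0))_\xi.$$

At fixed $\beta_1$, the minimum of $\beta\cdot(s+\mathsf L)\beta$ is $\beta_1^2/(c_0F)$. The first two terms therefore have minimum $(1+o(1))k^3/(F\sqrt{c_0s})$. It is attained by a fixed vector times an exponential of rate $O(k^3)$. The other two terms are nonnegative, and on this minimizer they are $O(k)$ and $O(k^2)$. Thus $Z/\sqrt{\tau s}\to F(s)$.

A diagonal choice of finite $\Lambda$ gives bounded admissible operators with the same limit at all rational $s>0$. Any weak limit of their densities on $[0,\infty]$ has transform $F$, and has no mass at infinity because $F(0)=1$. Uniqueness of the Stieltjes transform completes the argument.

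**Result 2.** *For any fixed wall, the densities $P$ of admissible operators, with $\tau$ unrestricted, are weakly dense among all probability measures on $[0,\infty)$.*

Concentrating $P$ near one point shows that both constants in (14) are sharp.

*Error control at finite frequency.* Let $s=i\omega$ and let $z$ satisfy (10). Put $H=\operatorname{Re}(zs)+(\operatorname{Re}z)L$. Normalize the exact solution by $\sigma(0)=1$, so that $U=Y$.

Take any trial fields $\tilde u,\tilde w\in V$ with $(\phi,\tilde w(0))_\xi=1$, and any number $\tilde U$. Their residual is $r=(r_e,r_o,r_b)$, where

$$r_e=A_e\tilde u+\xi\tilde w',\qquad r_o=A_o\tilde w+\xi\tilde u',\qquad r_b=\tilde u(0)+B\tilde w(0)-\tilde U\phi.$$

Write $X=(u,w,w(0))$, define $\tilde X$ likewise, and let $\mathbf H=\operatorname{diag}(H_e,H_o,B)$. Introduce the bilinear pairing

$$\{X,r\}=\int_0^\infty[-(u,r_e)+(w,r_o)]\,dy+(w(0),r_b)_\xi.$$

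For triples, $\langle\cdot,\cdot\rangle$ denotes its Hermitian counterpart with all signs positive.

Substituting (7) and using (8) and (5), we find

$$\{X,r\}=(u(0)+Bw(0),\tilde w(0))_\xi-\tilde U=Y-\tilde U.$$

The error $E=\tilde X-X$ has the same residual $r$ and carries no wall stress. Hence (8) gives $\operatorname{Re}\langle E,r\rangle=\langle E,\mathbf HE\rangle$.

Put $N=\langle r,\mathbf H^{-1}r\rangle$. Completing the square shows that $E-\frac12\mathbf H^{-1}r$ has $\mathbf H$-norm $\frac12\sqrt N$. The Cauchy–Schwarz inequality then gives

$$\Big|Y-\tilde U-\big\{\tilde X-\tfrac12\mathbf H^{-1}r,\ r\big\}\Big|\le\tfrac12N.\tag{16}$$

Every trial field thus yields a disc that contains the exact answer, with radius quadratic in the residual.

As a first application, take $z=e^{-i\pi/4}/\omega$, $\tilde U=1/Z_\infty$ and $\tilde u=\tilde w=g\exp(-e^{i\pi/4}y/\xi)$. Here $g$ has bounded support, satisfies $(\phi,g)_\xi=1$, and approximates $(1+B)^{-1}\phi/Z_\infty$ in the $\xi$-norm. Then $H\ge2^{-1/2}$ and $r_b$ is arbitrarily small. For fixed $g$, the residuals $r_e$ and $r_o$ are $O(1/\omega)$. So $Z(i\omega)\to Z_\infty$, the classical free-molecular value.

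The dissipation does saturate, as proposed in [1]. For a diffuse wall, however, the plateau of (1) is too high by a factor $\sqrt{2\pi}$.

*An elementary formula for the entire frequency range.* Let $\chi=(\xi^2-1)\phi$, so that $\chi\perp\phi$ and $\|\chi\|^2=2$. Define

$$\frac1{\tau_1}=(\xi\phi,L_o\xi\phi),\qquad \tau_2=\tfrac12(\chi,L_e^{-1}\chi),\qquad \varepsilon=\frac\tau{\tau_1}-1\ge0.$$

Here $p\tau_1$ is the first Sonine approximation to the viscosity. One has $\varepsilon=0$ for BGK and Maxwell molecules, and $\varepsilon\approx0.016$ for hard spheres [14]. We assume $\tau_2\le\tau_1$, and verify this condition below.

Write

$$Y_0=\sqrt{1+\frac1{i\omega\tau_1}}=a-ic,\qquad n=|Y_0|^2=2a^2-1.$$

Then $a>1$ and $2ac=1/(\omega\tau_1)$. Choose $z=1/(i\omega Y_0)$. It satisfies (10), because

$$zs=1/Y_0,\qquad z(s+1/\tau_1)=Y_0,\qquad\operatorname{Re}z=c/(\omega n).$$

The vector $\eta=(L_o-1/\tau_1)\xi\phi$ is orthogonal to $\xi\phi$ and has $(\eta,L_o^{-1}\eta)=\varepsilon/\tau_1$. Also $H\xi\phi=a\xi\phi+(\operatorname{Re}z)\eta$.

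On $\phi^\perp$, the operator $H^{-1}$ is a concave increasing function of $L^{-1}$, and $H\ge(\operatorname{Re}z)L$. Jensen's inequality and this lower bound give, respectively,

$$(\chi,H^{-1}\chi)\le\frac2{\operatorname{Re}(zs)+\operatorname{Re}z/\tau_2}\le\frac2a,\qquad |z|^2(\eta,H^{-1}\eta)\le2a\varepsilon.\tag{17}$$

Let $e_\kappa=e^{-\kappa y}$, with $0<\kappa\le1$. In (16) take $\tilde u=Y_0e_1\phi$, $\tilde w=e_\kappa\xi\phi$ and $\tilde U=Y_0+b$. The residuals are

$$r_e=(e_1-\kappa e_\kappa)\phi-\kappa e_\kappa\chi,\qquad r_b=B\xi\phi-b\phi,$$

$$r_o=Y_0(e_\kappa-e_1)\xi\phi+ze_\kappa\eta=\frac{Y_0}a(e_\kappa-e_1)H\xi\phi+zf\eta,$$

where $f=e_\kappa-\zeta(e_\kappa-e_1)$ and $\zeta=icY_0^2/(an)$.

We have $|1-\zeta|^2=1-4c^2/n+c^2/a^2\le1$ and $0\le e_\kappa-e_1\le e_\kappa$, so $|f|\le e_\kappa$. The vectors $H\xi\phi$ and $\eta$ are orthogonal with respect to $H^{-1}$, and so are $\phi$ and $\chi$. Put

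$$I=\int_0^\infty(e_\kappa-e_1)^2dy=\frac{(1-\kappa)^2}{2\kappa(1+\kappa)},\qquad\text{so that}\quad\int_0^\infty(e_1-\kappa e_\kappa)^2dy=\kappa I.$$

Then $N=N_0+N_\eta$, where

$$N_0=\frac na(1+\kappa)I+\frac\kappa2(\chi,H^{-1}\chi)+b_+-b,\qquad N_\eta=|z|^2(\eta,H^{-1}\eta)\int_0^\infty|f|^2dy\le\frac{a\varepsilon}\kappa.$$

The two pairings in (16) are

$$\{\tilde X,r\}=Y_0I+b_+-b,$$

$$\{\mathbf H^{-1}r,r\}=-\frac na\kappa I-\frac\kappa2(\chi,H^{-1}\chi)+\frac{Y_0^2}aI+b_+-b+N',\qquad |N'|\le N_\eta.$$

Since $2aY_0-Y_0^2=n$, inequality (16) implies

$$\big|Y-Y_0-b-\tfrac12N_0\big|\le\tfrac12N_0+N_\eta.$$

This remains true if $N_0$ is replaced by a larger number. Choose $\kappa=\sqrt{n/(n+2)}\ge1/\sqrt3$ and use (17). The result is

$$|Y-Y_*|\le R+\sqrt3\,\varepsilon a,\qquad Y_*=Y_0+b+R,\qquad R=\frac{b_+-b}2+\frac{\sqrt{4a^4-1}-2a^2+1}{2a}.\tag{18}$$

The last numerator equals $\sqrt3-1$ at $a=1$. Its derivative, $4a[(1-\frac1{4a^4})^{-1/2}-1]$, decreases from $8/\sqrt3-4<\sqrt3-1$. Hence $R$ is largest at $a=1$. Using $|Y_*|\ge a+b+R$, we obtain the following.

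**Result 3.** *If $L$ is admissible and $\tau_2\le\tau_1$, then at every frequency*

$$\frac{|Y_*^{-1}-Z|}{|Z|}\le\delta+\sqrt3\,\varepsilon,\qquad\delta=\frac{b_+-b+\sqrt3-1}{b_++b+\sqrt3+1}.\tag{19}$$

For every Maxwell wall, $\delta<0.193$. For hard spheres at a diffuse wall, the bound is about $0.22$. By comparison, the relative error of (1) at a diffuse wall tends to $1.51$. At low frequency, (18) gives the smaller error $\sqrt3\,\varepsilon+O(\sqrt{\omega\tau})$.

The condition $\tau_2\le\tau_1$ holds with equality for BGK. We now check it for cutoff kernels equal to $|\mathbf v-\mathbf v_*|^\ell$ times an angular factor, with $0\le\ell\le1$. These include hard spheres.

Let $\mathcal C_\ell$ be the quadratic form of $L$ at fixed angular factor. For a polynomial $f$ of degree at most three, the collisional change of $f(\mathbf v)+f(\mathbf v_*)$ is homogeneous of degree two in the relative speed. Integrating over that speed gives

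$$\mathcal C_{\pm\ell}(f)=m_{\pm\ell}\,\mathcal C_0(f),\qquad m_\ell=2^\ell\,\Gamma\big(\tfrac{7+\ell}2\big)\big/\Gamma\big(\tfrac72\big).$$

Let the Maxwell operator $L^{(0)}$, with $\ell=0$, have eigenvalue $\lambda_0$ on $v_xv_y$. Its eigenvalues on $v_x(|\mathbf v|^2-5)$ and on harmonic cubics are then $2\lambda_0/3$ and $3\lambda_0/2$ [13]. The components of $\chi$ in these two eigenspaces have squared norms $2/5$ and $8/5$. So $f_0=(L^{(0)})^{-1}\chi$ is a cubic with $\mathcal C_0(f_0)=5/(3\lambda_0)$.

For any $f$ in the form domain, the Cauchy–Schwarz inequality gives

$$(\chi,f)^2=\mathcal C_0(f_0,f)^2\le\mathcal C_{-\ell}(f_0)\,\mathcal C_\ell(f).$$

Take $f=L^{-1}\chi$ and note that $1/\tau_1=m_\ell\lambda_0$. By the log-convexity of $\Gamma$,

$$\frac{\tau_2}{\tau_1}\le\frac56\,m_\ell m_{-\ell}\le\frac56\,m_1m_{-1}=\frac56\cdot\frac{256}{75\pi}<0.91.$$

*The limits of universality.* Fix the wall and $\tau$. Consider two isotropic families with $\varepsilon=0$ and $\tau_2\le\tau_1$, in which a rate $\Lambda\ge1/\tau$ tends to infinity. Let $s>0$.

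In the first family, $L_o=1/\tau$ and $L_e=\Lambda$ on $\phi^\perp$. The form in (12) decreases to

$$\int_0^\infty\big[(s+1/\tau)\|w\|^2+\sigma'^2/s\big]dy+(w(0),Bw(0))_\xi\ \ge\ Y^-:=b+\sqrt{1+\frac1{s\tau}}.$$

The bound is approached by $w=\xi\phi\,e^{-\kappa y}+(g-\xi\phi)e^{-y/y_0}$, with $\kappa^2=s(s+1/\tau)$. Here $g$ is bounded and $(\phi,g)_\xi=1$. One first lets $y_0\to0$, and then $g\to bB^{-1}\phi$ in the $\xi$-norm. Thus $Y\to Y^-$.

In the second family, $L_e=1/\tau$ on $\phi^\perp$, while $L_o$ equals $1/\tau$ on $\xi\phi$ and $\Lambda$ on its complement. The stiff limit forces $w=\sigma(y)\xi\phi$, and so

$$Y\to Y^+:=b_++\sqrt{3+\frac1{s\tau}}.$$

By (11) and Vitali's theorem, both limits extend to $s=i\omega$. If one formula had relative error at most $\delta'$ for all these operators, then $|Y^+-Y^-|\le\delta'(|Y^+|+|Y^-|)$ at every frequency. Letting $\omega\to\infty$ gives $\delta'\ge\delta$.

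**Result 4.** *For each wall, no function of $\omega\tau$ has a smaller worst-case relative error than $1/Y_*$, over all frequencies and all admissible operators with $\varepsilon=0$ and $\tau_2\le\tau_1$.*

*The BGK gas.* More can be said about the model used in [1], for any wall (5). For $s>0$, choose $z=\tau/(1+s\tau)$. Then

$$D(w,w)=D_0(w,w)+\frac1{s\tau}\int_0^\infty\sigma'^2dy,$$

where $D_0$ is the form with $A_e=A_o=1$. The last integral defines an operator between $0$ and $1$ in the inner product $D_0$. The spectral theorem and analytic continuation give

$$Z(s)=\int_{(0,1]}\frac{s\tau}{s\tau+r}\,dm(r),\qquad\operatorname{Re}Z(i\omega)=\int_{(0,1]}\frac{\omega^2\tau^2}{\omega^2\tau^2+r^2}\,dm(r).$$

The measure $m$ is positive and has mass $Z_\infty$. An atom at zero is excluded by (13). So the BGK dissipation increases strictly with frequency, up to its free-molecular value.

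*Plane oscillator.* Consider a plate of mass $m_s$ per unit area, held by a lossless spring, with gas on both sides. Its characteristic equation is

$$m_s(s^2+\omega^2)+2\rho\sqrt\theta\,sZ(s)=0.$$

To first order in the gas load, the damping and the frequency shift are

$$\gamma=\frac\omega Q=\frac{2\rho\sqrt\theta}{m_s}\operatorname{Re}Z(i\omega),\qquad\Delta\omega=-\frac{\rho\sqrt\theta}{m_s}\operatorname{Im}Z(i\omega).$$

By (14), $|\Delta\omega|\le\gamma/2$ for every admissible gas and wall.

By (2), $\operatorname{Re}Z(i\omega)$ is a positive superposition of the functions $k(\omega t)$, where $k(x)=\sqrt x\,(1+x)/(1+x^2)$. With $x_1=x/(1+x)$,

$$\frac{xk'}k=\frac12+\frac x{1+x}-\frac{2x^2}{1+x^2}\le\frac12+x_1-2x_1^2\le\frac58.$$

The symmetry $k(1/x)=k(x)$ gives the lower bound $-5/8$. At fixed temperature $L$ is proportional to $p$, so by dilation $Z$ depends only on $\omega/p$. For a fixed wall and fixed $m_s$, therefore,

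$$\frac38\le\frac{\partial\ln\gamma}{\partial\ln p}=\frac{\partial\ln Q}{\partial\ln\omega}\le\frac{13}8.$$

The damping increases strictly with pressure, and the quality factor increases strictly with frequency. These inequalities contain no fitted parameter.

*Summary and conclusions.* The telegraph approximation (1) has been replaced by the exact law (2), which holds for the full linearized collision operator and a general wall. Its consequences (14) are sharp. The elementary formula (18) has a proved error bound at every frequency, and Result 4 determines how accurately a function of $\omega\tau$ alone can describe a whole class of gases.

The results concern small tangential oscillations of an infinite plate. We have not found $P$ in closed form for hard spheres. The operators used in Results 2 and 4 are admissible, but are not claimed to arise from molecular potentials. For a particular gas, the computations of [3, 7] should be more accurate than (18), and inequality (16) provides a way to certify approximations of that kind.
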